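\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Or}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Kind}{K_3^{\rm ind}}
\newcommand{\pt}{{\rm pt}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pf}{pf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

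\title[Integral classes of hyperbolic manifolds]
{Quadrics and integral $K$-theory classes of hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every hyperbolic manifold of finite volume and odd dimension $n$ we attach a class in $K_n(\Qb)$, without denominators, indeterminacy or orientability hypothesis. Its regulator is the volume, and we compute its field of definition. In dimension three we find the obstruction to lifting the Bloch invariant to $K_3$ of the invariant trace field, answer a question of Neumann and Yang, and show that the $\Z/2$-ambiguity of the non-compact case is intrinsic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a complete hyperbolic manifold of finite volume and dimension $n\geq 3$. By rigidity its volume is an invariant of the fundamental group. When $n$ is even the Gauss--Bonnet theorem says much more: $2\vol(M)/\vol(S^n)$ is an integer. When $n$ is odd the role of the integers should be played by the group $K_n$ of a number field. The question is then which field is needed, and with which denominators.

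Goncharov \cite{Gon} constructed, for orientable $M$, a class in $K_n(\Qb)\otimes\Q$ whose Borel regulator is the volume. In dimension three, Neumann and Yang \cite{NY} defined the Bloch invariant $\beta(M)$. They showed that it comes rationally from the invariant trace field $k$, and asked whether this holds integrally for closed manifolds. Matthey, Pitsch and Scherer \cite{MPS} used stable parallelizations to lift $\beta(M)$ to $K_3(\C)$, with a $\Z/2$-ambiguity in the presence of cusps, and raised the problem of higher dimensions. The best descent theorem we know of is Zickert's \cite{Zi2}, see also \cite{Ne2}: twice the class of a closed $3$-manifold, and eight times that of a cusped one, lie in $\Kind(k)$.

Parallelizations cannot be used in general, since hyperbolic manifolds need not even be Spin \cite{MRS}. We use instead the affine quadric which contains hyperbolic space. Its motive is that of a sphere, so a flat orthogonal bundle has a motivic Euler class. Horospheres are real forms of affine spaces, so the cusps cost nothing.

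Write $r\colon K_n(\Qb)\to\C/\Z$ for Beilinson's regulator and $t$ for the only element of order two in $K_n(\Qb)$. A class is \emph{defined over} a number field if it is fixed by the absolute Galois group of that field. It then comes from $K_n$ of the field, with one $2$-primary exception recalled in (K2) below. In Subsection~\ref{sub field} we attach to $M$ a number field $\ell(M)$, a commensurability invariant generated by traces and Pfaffians. An automorphism $\sigma$ fixing $\ell(M)$ twists the holonomy by a sign character, which is dual to a closed hypersurface $\Sigma_\sigma\subset M$. Our main result is the following.

\medskip

{\bf Theorem~A.}
{\it Let $M$ be a complete hyperbolic manifold of finite volume and odd dimension $n\geq3$, compact or not, orientable or not. There is a class $\varepsilon(M)\in K_n(\Qb)$, depending only on the isometry type of $M$ and multiplied by the degree in finite coverings, such that
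\[
r(\varepsilon(M))= i\,\frac{\vol(M)}{\vol(S^n)}\quad\text{in }\C/\Z .
\]
For every $\sigma\in\Gal(\Qb/\ell(M))$ we have
\[
\sigma\,\varepsilon(M)=\varepsilon(M)+\chi(\Sigma_\sigma)\,t,
\]
where $\chi$ is the Euler characteristic. In particular $2\varepsilon(M)$ is defined over $\ell(M)$, and $\varepsilon(M)$ is defined over an extension of degree at most two, obtained by adjoining traces of the holonomy.}

\medskip

Since $K_n(\Qb)$ is divisible, the substance lies in the field of definition. It implies that all manifolds with a given field have their volumes in one finitely generated group (Corollary~\ref{cor volumes}). The theorem is sharp: $\varepsilon(M)$ can generate the relevant group modulo torsion (Example~\ref{ex Gieseking}), and the factor $2$ cannot be dropped (Example~\ref{ex m009}).

In dimension three there is a finer class, which also sees the Chern--Simons invariant. Let $\lambda\colon\mathcal P(k)\to\wedge^2k^*$, $[z]\mapsto z\wedge(1-z)$, be the usual map on the pre-Bloch group. The Bloch group of Neumann and Yang is the kernel of $2\lambda$.

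\medskip

{\bf Theorem~B.}
{\it Let $M$ be an oriented hyperbolic $3$-manifold of finite volume, with invariant trace field $k$ and a Spin-structure.
\begin{enumerate}
\item There is a lift $\gamma(M)\in K_3(\Qb)$ of Neumann's fundamental class in $H_3(PSL_2\C)$. It is canonical if $M$ is closed, and canonical up to adding $t$ otherwise. This ambiguity cannot be removed compatibly with isometries and mirror images.
\item The class $\gamma(M)$ is fixed by $\sigma\in\Gal(\Qb/k)$ if and only if $\sigma$ fixes $\sqrt{\delta(M)}$, for an explicit $\delta(M)\in k^*/k^{*2}$. In all cases $2\gamma(M)\in\Kind(k)$.
\item The Bloch invariant is the image of an element $y\in\mathcal P(k)$ with $\lambda(y)=(-1)\wedge\delta(M)$. Hence it comes from the Neumann--Yang Bloch group of $k$.
\item There is a closed $M$ whose Bloch invariant has no lift to $\Kind(k)$.
\end{enumerate}}

\medskip

For closed $M$ the class $\gamma(M)$ is that of \cite{MPS}, and the statement about $2\gamma(M)$ is Zickert's. For cusped $M$ part (2) replaces his factor $8$ by the optimal factor $2$. Part (3) answers the question of Neumann and Yang, and (4) shows that its analogue in $K$-theory has a negative answer.

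Several ideas are borrowed. That volume is a secondary Euler class goes back to Cheeger and Simons \cite{CS}, and its description as a period attached to a quadric is Goncharov's. Letting the Galois group act on lifts of the holonomy is due to Neumann and Zickert. We do not compare $\varepsilon(M)$ with Goncharov's class beyond their volumes, and we prove nothing about Chern--Simons invariants for $n>3$. Our examples of sharpness are three-dimensional.

Section~\ref{sec quadrics} collects background, and the Euler class is constructed in Section~\ref{sec Euler}. Theorem~A combines Theorems~\ref{thm volume} and~\ref{thm Galois}, proved in Section~\ref{sec volume}. Theorem~B is the subject of Section~\ref{sec Bloch}. It relies on a computation in the extended Bloch group, given in Appendix~\ref{app}.

\section{Quadrics and orientations}
\label{sec quadrics}

Throughout, $F=\Qb\subset\C$, $n=2m-1\geq3$ and $K=K_n(F)$. We work in Voevodsky's category of geometric motives over $F$, with integral coefficients \cite{MVW}. A bounded complex of smooth varieties defines an object of this category, which we denote by the same symbol.

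\subsection{The $K$-theory of algebraic numbers}
We use the following known results. The first two follow from the work of Borel, Suslin, Voevodsky and Rost; see \cite[Chapter~VI]{We} and, for the prime $2$, \cite{RW}.

\smallskip
(K1) For $j\geq1$ we have $H^i(F,\Z(j))=0$ if $i\neq1$, and $H^1(F,\Z(j))\cong K_{2j-1}(F)$ as Galois modules. This group is divisible, with torsion subgroup $\Q/\Z(j)$.

\smallskip
(K2) For a number field $k\subset F$, the subgroup of $K$ fixed by $\Gal(F/k)$ is the finitely generated group $H^1(k,\Z(m))$. It is the image of $K_n(k)$, except when $n\equiv5\pmod 8$ and $k$ has a real place; in that case the image has index a power of $2$. For $n=3$ it is $\Kind(k)$, the sum of $\Z^{r_2}$ and a cyclic group of even order.

\smallskip
(K3) There is an exact functor from motives to the derived category of integral mixed Hodge structures, which computes the homology of a complex of varieties with Deligne's Hodge structure \cite{LW,Vo}. It induces the regulator
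\[
r\colon K=\Hom(\Z,\Z(m)[1])\longrightarrow\Ext^1(\Z,\Z(m))\cong\C/\Z ,
\]
whose imaginary part is a non-zero multiple of the Borel regulator. The last isomorphism is the following, up to a sign fixed in Proposition~\ref{prop regulator}. Given an extension $0\to\Z(m)\to H\to\Z\to0$, take the linear form $\eta\in F^mH_\C^\vee$ with value $1$ on the generator of $\Z(m)$, and evaluate it on an integral lift of $1\in\Z$.

\subsection{The affine quadric}
Let $V=F^{2m}$ with the split form $q=\sum x_jy_j$, and let $\langle\ ,\ \rangle$ be the bilinear form with $\langle x,x\rangle=q(x)$. Let $G$ be the orthogonal group of $V$, viewed as a discrete group. For a non-zero isotropic vector $v$ put
\[
Q=\{x: q(x)=1\},\qquad A_v=\{x\in Q:\langle x,v\rangle=1\}.
\]

\begin{lemma}\label{lem quadric}
The variety $A_v$ is an affine space of dimension $n-1$, and $\Cone(Q\to\pt)\cong\Z(m)[2m]$.
\end{lemma}

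\begin{proof}
Complete $v$ to a hyperbolic pair $v,v'$. The points of $A_v$ are the vectors $av+w+v'$ with $w$ orthogonal to $v,v'$ and $2a+q(w)=1$. The projection $(x,y)\mapsto x$ makes $Q$ an affine bundle over $\mathbb A^m-0$, whose motive is $\Z\oplus\Z(m)[2m-1]$.
\end{proof}

An \emph{orientation} of $V$ is a generator of the infinite cyclic group
\[
\Or=\Hom(\Cone(Q\to\pt),\Z(m)[2m]).
\]
Both orientations are defined over $\Q$. The Betti realization identifies $\Or$ with $H^n(Q(\C);\Z)$, and $Q(\C)\simeq S^n$, so $G$ acts on $\Or$ by the determinant. In coordinates where $q=x_0^2+\dots+x_n^2$, the two orientations are represented by the algebraic forms
\begin{equation}\label{eq omega}
\omega=\pm\frac1{\vol(S^n)}\sum_j(-1)^jx_j\,dx_0\cdots\widehat{dx_j}\cdots dx_n .
\end{equation}
We regard $\omega$ as one $G$-invariant form with twisted coefficients. It vanishes on $A_v$ for dimension reasons.

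\section{The Euler class and its regulator}
\label{sec Euler}

In this section we construct a relative Euler class with values in $K$ and express its regulator as an integral.

\subsection{The construction}
A \emph{marked bundle} $\xi=(\V,v)$ over a pair $(Y,Y_0)$ is a local system $\V$ on $Y$ of quadratic spaces isomorphic to $V$, with a flat, nowhere zero, isotropic section $v$ over $Y_0$. The orientations of the fibres form a local system, still denoted by $\Or$.

Suppose that $(Y,Y_0)$ is a pair of finite $\Delta$-complexes. The flat sections over a simplex $a$ form a quadratic space with quadric $Q_a$. Let $C(Y;Q)$ be the complex with $p$-th term $\bigoplus_{\dim a=p}\Or_a\otimes Q_a$, whose differential is the alternating sum of the face isomorphisms. Define $C(Y;\pt)$ and $C(Y_0;A)$ likewise, and set
\begin{gather*}
E=\Cone\bigl(C(Y_0;A)\to C(Y;Q)\bigr),\qquad
W=\Cone\bigl(C(Y_0;A)\to C(Y;\pt)\bigr),\\
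T=\Cone\bigl(C(Y;Q)\to C(Y;\pt)\bigr).
\end{gather*}
There is an exact triangle $E\to W\to T$.

By Lemma~\ref{lem quadric} and homotopy invariance, $W$ is isomorphic to the chain complex $C_*(Y,Y_0;\Or)$, viewed as a complex of copies of the motive $\Z$. By the same lemma, the skeletal spectral sequence for $\Hom(T,\Z(m)[*])$ has a single row, so that $\Hom(T,\Z(m)[2m])=H^0(Y;\Z)$. Let $\tau$ be the \emph{Thom class}, corresponding to $1$.

\begin{definition}
For $z\in H_n(Y,Y_0;\Or)$, the \emph{Euler class} $e(z)\in K$ is the composite
\[
\Z[n]\xrightarrow{\ z\ }W\longrightarrow T\xrightarrow{\ \tau\ }\Z(m)[n+1].
\]
\end{definition}

This is additive in $z$ and natural in $(Y,Y_0,\xi)$. Let $P\subset G$ be the stabilizer of a non-zero rational isotropic vector. By Witt's theorem, marked bundles are classified by maps to the pair of nerves $(BG,BP)$, which is a union of finite pairs. We therefore get a homomorphism
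\[
e\colon H_n(G,P):=H_n(BG,BP;\Or)\longrightarrow K .
\]
It is Galois equivariant, since all the data are defined over $\Q$.

A \emph{marked manifold} is a compact $n$-manifold $N$ with a marked bundle $\xi$ over $(N,\partial N)$ and an isomorphism of $\Or$ with the orientation system of $N$. It has a fundamental class $[N,\xi]\in H_n(G,P)$.

\begin{lemma}\label{lem scaling}
The class $e(z)$ is unchanged if $v$ is multiplied by a locally constant function $u\colon Y_0\to F^*$.
\end{lemma}

\begin{proof}
These functions are the points of a torus $\mathbb T$. In the definition of $W$, replace $\pt$ by $\mathbb T$ and $A$ by $\{(x,u)\in Q\times\mathbb T:\langle x,uv\rangle=1\}\cong\mathbb A^{n-1}\times\mathbb T$. The resulting complex is isomorphic to $W\otimes\mathbb T$ and maps to $T$. We obtain a class in $H^1(\mathbb T,\Z(m))$ whose value at $u$ is the Euler class for $uv$. The reduced motive of $\mathbb T$ is a sum of motives $\Z(j)[j]$ with $j\geq1$. These contribute the groups $H^{1-j}(F,\Z(m-j))$, which vanish by (K1) and because $m\geq2$. So the class is constant.
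\end{proof}

\subsection{The regulator}
A marked manifold carries a flat bundle with fibre $Q(\C)$, and $\omega$ defines a closed twisted form on its total space. A piecewise smooth section $s$ of this bundle is \emph{admissible} if it takes $\partial N$ into $A_v(\C)$.

\begin{proposition}\label{prop regulator}
There is a homomorphism $c\colon H_n(G,P)\to\C$ such that
\[
r(e[N,\xi])\equiv\int_Ns^*\omega-c[N,\xi]\pmod\Z
\]
for every marked manifold and every admissible section $s$. Moreover $c(z)$ depends only on the boundary $\partial z\in H_{n-1}(P;\Or\otimes\Q)$.
\end{proposition}

\begin{proof}
Let $(Y,Y_0)$ be a finite pair with $Y$ connected. We have $H_n(T)=0$ and $H_{n+1}(T)=\Z(m)$, whereas the homology of $W$ has weight $0$. The triangle $E\to W\to T$ thus gives an extension of Hodge structures
\[
0\to\Z(m)\to H_n(E)\to H_n(Y,Y_0;\Or)\to0 .
\]
By exactness of the realization, $r(e(z))$ is the class of its pull-back along $z$, up to a universal sign which we absorb in the definition of $r$. So $r(e(z))=\langle\eta,\tilde z\rangle$, where $\tilde z\in H_n(E)$ lifts $z$ and $\eta\in F^mH^n(E;\C)$ has period $1$ on the fibre.

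The form $\omega$ is closed, invariant and zero on $A$. It is therefore a cocycle in the de Rham complex of $E$, and it also has period $1$ on the fibre. Hence $c(z)=\langle[\omega]-\eta,\tilde z\rangle$ does not depend on the lift $\tilde z$. It is natural, so it defines a homomorphism on $H_n(G,P)$. Taking $\tilde z=s_*[N]$ gives the formula.

For the last assertion it is enough to show that $[\omega]\in F^m$ when $Y_0$ is empty. Indeed $c$ then vanishes on the image of $H_n(G;\Or)$, and it takes values in a torsion-free group. Let $D\subset\mathbb P^n$ be the smooth quadric $q=0$. The double cover $Q\to X=\mathbb P^n-D$ is $G$-equivariant. The form $\omega$ is the pull-back of the form $\omega_X$ obtained by dividing \eqref{eq omega} by $q^m$.

The Hodge filtration of $X$ is computed by the pole order filtration \cite[3.1.11]{De}, whose $p$-th step consists in degree $j\geq p$ of the forms with a pole of order at most $j-p+1$ along $D$. This filtered complex of sheaves is $G$-equivariant, so it also computes the Hodge filtration of $C(Y;X)$. Now $\omega_X$ has a pole of order $m=n-m+1$, and so it is a cocycle of the $m$-th step. Pulling back to $C(Y;Q)$ gives $[\omega]\in F^m$.
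\end{proof}

\begin{corollary}\label{cor t}
We have $r(t)=1/2$.
\end{corollary}

\begin{proof}
Take $N=\R P^n$ with holonomy $-1$. The inclusion $S^n\subset Q(\C)$ is a section, so the Euler class has regulator $1/2$. Twice this class is the Euler class of a trivial bundle over $S^n$, which is zero.
\end{proof}

\section{Lifting the volume}
\label{sec volume}

Let $M=\Hy^n/\Gamma$ have finite volume. In the coordinates of \eqref{eq omega} we realize $\Hy^n$ as the set of points $(x_0,iy_1,\dots,iy_n)$ of $Q(\C)$ with real $y_j$ and $x_0>0$. After conjugation, $\Gamma$ has algebraic entries (\cite{GR}; see \cite{MR} for $n=3$), which gives $\rho\colon\Gamma\to G$. By Borel's density theorem, $\rho$ is absolutely irreducible on every subgroup of finite index. By Schur's lemma, an isometry between two such algebraic conjugates is itself algebraic, so this choice is immaterial.

\subsection{The invariant $\varepsilon(M)$}
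Let $\V$ be the local system defined by $\rho$. We identify $\Or$ with the orientation system of $M$ by requiring that
\begin{equation}\label{eq dvol}
\omega|_{\Hy^n}=i\,d\!\vol/\vol(S^n).
\end{equation}
This is possible by \eqref{eq omega}, since $n$ is odd.

A cusp subgroup fixes an isotropic vector $v$. The line of $v$ is the whole fixed space of any finite index subgroup of its translation lattice, so we may take $v$ algebraic. The horospheres of the cusp are the sets $\Hy^n\cap A_v(\C)$, for $v$ in the forward light cone. Choose a large such $v$ for each cusp, and let $N\subset M$ be the compact manifold bounded by the corresponding horospheres. If $M$ is closed, then $N=M$. This makes $N$ a marked manifold, and the developing map is an admissible section $s$.

\begin{definition}
We set $\varepsilon(M)=e[N,\V,v]\in K_n(F)$.
\end{definition}

By Lemma~\ref{lem scaling} this does not depend on $v$. It is multiplied by the degree in a finite covering, because the fundamental class is.

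\begin{theorem}\label{thm volume}
We have $r(\varepsilon(M))=i\vol(M)/\vol(S^n)$ in $\C/\Z$.
\end{theorem}

\begin{proof}
In the compact case this is Proposition~\ref{prop regulator} together with \eqref{eq dvol}. In the non-compact case, let $N_j$ be the marked manifold obtained from the vectors $jv$, for an integer $j\geq1$, and let $z_j$ be its fundamental class. The $N_j$ exhaust $M$, and
\[
r(\varepsilon(M))\equiv i\,\frac{\vol(N_j)}{\vol(S^n)}-c(z_j)\pmod\Z .
\]
By Bieberbach's theorem, each component of $\partial N$ is finitely covered by a torus with holonomy in the unipotent radical $U\cong F^{n-1}$ of $P$. Rationally, $\partial z_1$ therefore comes from $H_{n-1}(U;\Q)=\Lambda^{n-1}_\Q U$. Replacing $v$ by $jv$ conjugates the holonomy by an element which acts on $U$ as multiplication by $1/j$. Thus $\partial z_j=j^{1-n}\partial z_1$ rationally, and $c(z_j)=j^{1-n}c(z_1)$. Let $j$ tend to infinity.
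\end{proof}

\subsection{Twisting by a character}
Let $\alpha\colon\Gamma\to\{\pm1\}$ be trivial on the cusp subgroups. It is dual to a closed hypersurface $\Sigma$ in the interior of $N$. The bundle $\V\otimes\alpha$ is obtained by cutting $\V$ along $\Sigma$ and regluing by $-1$. As $-1$ has determinant one, we get a new marked manifold with the same boundary.

\begin{proposition}\label{prop twist}
We have $e[N,\V\otimes\alpha,v]=\varepsilon(M)+\chi(\Sigma)\,t$.
\end{proposition}

\begin{proof}
On the double cover defined by $\alpha$ the two bundles become isomorphic, and the markings agree up to signs. By Lemma~\ref{lem scaling} the difference of the two Euler classes is killed by $2$. By Corollary~\ref{cor t} it suffices to compute its regulator. The terms $c$ in Proposition~\ref{prop regulator} cancel, since the boundaries agree.

Let $\widetilde\Sigma$ be the unit normal bundle of $\Sigma$, with involution $x\mapsto\bar x$, and let $\nu(x)$ be the normal vector, so that $q(\nu)=-1$. Cut $N$ along $\Sigma$ and insert the interval bundle
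\[
J=\widetilde\Sigma\times[0,\pi]\,\big/\,(x,\theta)\sim(\bar x,\pi-\theta).
\]
Put $\phi(x,\theta)=\cos\theta\,s(x)+i\sin\theta\,\nu(x)$. Then $q(\phi)=1$, $\phi(x,0)=s(x)$ and $\phi(\bar x,\pi-\theta)=-\phi(x,\theta)$. So $s$ and $\phi$ together form an admissible section for $\V\otimes\alpha$. Since $\phi(x,\theta+\pi)=-\phi(x,\theta)$ and $\omega$ is invariant under $-1$, the regulator of the difference is
\[
\int_J\phi^*\omega=\frac14\int_Z\phi^*\omega,\qquad Z=\widetilde\Sigma\times\R/2\pi\Z .
\]

Over $Z$, both $\phi$ and $s$ are sections of the sphere bundle of $\R s\oplus i\,TM$. The form $\omega$ has period one on its fibres, and $s^*\omega=0$ on $Z$ because $s$ factors through $\Sigma$. Hence $\int_Z\phi^*\omega$ is the intersection number of $\phi$ with the section $-s$. These sections meet cleanly along $\theta=\pi$, with excess bundle $T\widetilde\Sigma$. The intersection number is therefore $\pm\chi(\widetilde\Sigma)=\pm2\chi(\Sigma)$, with a universal sign, and the regulator is $\chi(\Sigma)/2$ modulo $\Z$.
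\end{proof}

\subsection{The field of definition}\label{sub field}
For $g\in SO(V)$, let $\pf(g)$ be the Pfaffian of the alternating form $2\langle x,(g-g^{-1})y\rangle$ in the standard basis. This is a polynomial with rational coefficients. It equals $\pm\prod(\lambda_j-\lambda_j^{-1})$ on the diagonal torus, and $\pf(hgh^{-1})=\det(h)\pf(g)$ for $h\in G$. Let $\Gamma^{(2)}$ be the subgroup generated by the squares, which has finite index.

\begin{definition}
The number field $\ell(M)$ is generated by $\tr\rho(g)$ and $\pf\rho(g)$ for $g\in\Gamma^{(2)}$.
\end{definition}

\begin{lemma}\label{lem field}
An element $\sigma\in\Gal(F/\Q)$ fixes $\ell(M)$ if and only if $\sigma\rho=\alpha_\sigma\cdot h\rho h^{-1}$ for some $h\in SO(V)$ and some character $\alpha_\sigma\colon\Gamma\to\{\pm1\}$. This character is unique and trivial on the cusp subgroups. It is trivial if $\sigma$ fixes all traces of $\rho$. The field $\ell(M)$ is a commensurability invariant.
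\end{lemma}

\begin{proof}
The condition is clearly sufficient. Conversely, suppose that $\sigma$ fixes the traces and Pfaffians of some normal subgroup $\Gamma'\subset\Gamma^{(2)}$ of finite index in $\Gamma$. By irreducibility, $\sigma\rho=h\rho h^{-1}$ on $\Gamma'$ for some $h$, unique up to a scalar. The invariant quadratic form is unique up to a scalar too, so we may take $h\in G$. By density, $\pf$ does not vanish on $\rho(\Gamma')$, whence $\det h=1$.

For $g\in\Gamma$, the element $(h\rho(g)h^{-1})^{-1}\sigma\rho(g)$ centralizes $h\rho(\Gamma')h^{-1}$, so it is a sign $\alpha_\sigma(g)$. Uniqueness of $h$ gives uniqueness of $\alpha_\sigma$, and its triviality when $\sigma\rho\cong\rho$. As $\Gamma'$ can be taken arbitrarily deep, $\ell(M)$ is a commensurability invariant.

Finally let $v$ be a cusp vector. The cusp subgroup acts on $h^{-1}\sigma(v)$ through $\alpha_\sigma$. This vector is fixed by a lattice of translations, so it is a multiple of $v$, and $\alpha_\sigma$ is trivial on the cusp subgroup.
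\end{proof}

\begin{theorem}\label{thm Galois}
Let $\sigma\in\Gal(F/\ell(M))$, and let $\Sigma_\sigma$ be a closed hypersurface dual to $\alpha_\sigma$. Then $\sigma\varepsilon(M)=\varepsilon(M)+\chi(\Sigma_\sigma)\,t$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem field}, $\sigma$ takes $[N,\V,v]$ to $[N,\V\otimes\alpha_\sigma,uv]$ for some locally constant $u$. The orientations match because $\det h=1$. Apply the equivariance of $e$, Lemma~\ref{lem scaling} and Proposition~\ref{prop twist}.
\end{proof}

Thus $\sigma\mapsto\sigma\varepsilon(M)-\varepsilon(M)$ is a homomorphism to $\{0,t\}$, which vanishes when $\sigma$ fixes all traces. This completes the proof of Theorem~A.

\begin{corollary}\label{cor volumes}
Fix $n$ and a number field $k'$. The volumes of the hyperbolic $n$-manifolds with $\ell(M)\subset k'$ lie in a finitely generated subgroup of $\R$. The volumes of the manifolds defined by quasi-arithmetic lattices of a given algebraic group are integral multiples of a single number.
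\end{corollary}

\begin{proof}
The first statement follows from Theorem~A and (K2). For the second, the given group is isomorphic to the projective orthogonal group of $V$ over some number field $k'$. The lifts to $G$ of its $k'$-points are rational up to sign, so their squares are rational and $\ell(M)\subset k'$. By Emery \cite[Theorem~1.3]{Em} the volumes are rational multiples of one number. A finitely generated subgroup of $\Q$ is cyclic.
\end{proof}

\begin{example}\label{ex Gieseking}
For an oriented $3$-manifold, $V$ is the tensor product of the two-dimensional representation with its conjugate. A matrix of trace $x$ has trace $x\bar x$ and Pfaffian $\pm(x^2-\bar x^2)$ on $V$. So $\ell(M)\subset k\bar k$, where $k$ is the invariant trace field.

Let $M$ be the Gieseking manifold, whose volume $v_0$ is that of the regular ideal tetrahedron. Its group lies in the Coxeter group $[3,3,6]$, which has integral traces. Hence $\varepsilon(M)$ is defined over $k=\Q(\sqrt{-3})$, with regulator $iv_0/2\pi^2$. By \cite[Section~2]{BJGRY}, the covolume $R_2$ of $K_3(k)$ satisfies $\zeta_k'(-1)=-|K_2(\Or_k)|R_2/12$. Here $K_2(\Or_k)=0$ and $\zeta_k'(-1)=-v_0/12\pi$. A generator of $\Kind(k)$ modulo torsion therefore has $|\operatorname{Im}r|=R_2/2\pi=v_0/2\pi^2$, and so $\varepsilon(M)$ is such a generator.
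\end{example}

\section{Lifting the Bloch invariant}
\label{sec Bloch}

Now $M$ is an oriented $3$-manifold with invariant trace field $k$, and $\rho\colon\Gamma\to S=SL_2(F)$ is a lift of the holonomy, that is, a Spin-structure. Let $\Pi\subset S$ be the upper triangular group and $D$ the diagonal group. We use the following facts \cite{DS,Sah,Su}. The groups $H_1(S)$ and $H_2(S)$ vanish, and stabilization gives $H_3(S)\cong K_3(F)$. The group $H_3(\{\pm1\})$ maps isomorphically onto $\{0,t\}$. The projection $\Pi\to D$ is a homology isomorphism. The Bloch--Wigner map from $K_3(F)$ to $\mathcal P(F)$ has as kernel the torsion subgroup.

\subsection{The invariant $\gamma(M)$}
Let $X$ be the homotopy push-out of $BS\leftarrow B\Pi\to BD$. The map $BS\to X$ is a homology isomorphism, so $H_3(X)=K_3(F)$.

On each boundary torus of the compact core $N$ the holonomy preserves a unique line, on which it acts by a sign character. Choose on each torus a slope in the kernel of this character, that is, a slope of trace $+2$. Let $\widehat N$ be the corresponding Dehn filling. The map $(N,\partial N)\to(BS,B\Pi)$ extends to $\widehat N\to X$, with the solid tori going to $B\{\pm1\}\to BD$. The extension is unique up to homotopy, since $BD$ is aspherical.

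\begin{definition}
The class $\gamma(M)\in K_3(F)$ is the image of $[\widehat N]$.
\end{definition}

For closed $M$ this is $\rho_*[M]$, the class of \cite{MPS}. In general its image in $H_3(S,\Pi)$ is the relative fundamental class, so it lifts $\beta(M)$ \cite{NY}.

\begin{proposition}\label{prop lift}
The image of $\gamma(M)$ in $H_3(PSL_2\C)$ is Neumann's fundamental class. As the slopes vary, $\gamma(M)$ takes one value if all peripheral traces are $+2$, and exactly two values, differing by $t$, otherwise.
\end{proposition}

\begin{proof}
Let $U\cong\C$ be the unipotent group. A choice of horoballs gives a class $z\in H_3(PSL_2\C,U)$. Neumann's class is its image under a retraction onto $H_3(PSL_2\C)$, and does not depend on the horoballs \cite{Ne1,Zi1}. The analogue of $X$ for $PSL_2\C$ gives a second retraction with the same independence, and it sends $z$ to the image of $\gamma(M)$. The difference of two retractions factors through $\partial z\in\Lambda^2_\Z U$. Rescaling the horoballs multiplies $\partial z$ by $4$ or by $9$. The difference of the two images of $z$ is thus killed by $3$ and by $8$, and so it is zero.

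Changing one slope changes $\gamma(M)$ by the class in $H_3(\{\pm1\})$ of a union of two solid tori. This is zero if the sign character of the cusp is trivial. If it is not, there are two slopes of trace $+2$ with intersection number $2$. The union is then $\R P^3$ with its non-trivial character, and the change is $t$.
\end{proof}

In particular $\gamma(M)$ determines the volume and the Chern--Simons invariant modulo $\pi^2$, by \cite{Ne1}.

\begin{remark}
In \cite{MPS} the two lifts of the non-compact case are singled out by requiring $\bar\gamma=-\gamma$. This is possible only if $\overline{\beta(M)}=-\beta(M)$, which fails by Galois descent when $k\cap\bar k=\Q$. We have therefore normalized them differently.
\end{remark}

\subsection{The indeterminacy}
The mirror image $-M$ has Spin-structure $\bar\rho$. For the same slopes we have
\begin{equation}\label{eq mirror}
\gamma(-M)=-\overline{\gamma(M)} .
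\end{equation}

\begin{proposition}\label{prop mirror}
No isometry invariant choice of one of the two classes, for all cusped Spin manifolds, satisfies \eqref{eq mirror}.
\end{proposition}

\begin{proof}
Let $M$ be the figure-eight knot complement, with meridian $\mu$ and longitude $l$. The longitude has trace $-2$ in both lifts of the holonomy. Let $\rho$ be the lift with $\tr\rho(\mu)=-2$. The slopes $\mu\pm l$ have trace $+2$ and intersection number $2$, so they give the two classes $\gamma^+$ and $\gamma^-=\gamma^++t$.

An orientation reversing isometry of $M$ exchanges these two slopes. It carries $\rho$ to a conjugate of $\bar\rho$, because a lift is determined by the trace of the meridian. Hence $-\overline{\gamma^\pm}=\gamma^\mp$. An invariant choice satisfying \eqref{eq mirror} would be fixed by $x\mapsto-\bar x$.
\end{proof}

This proves Theorem~B(1). Without Spin-structures, Neumann \cite{Ne2} found a related obstruction to defining the Chern--Simons invariant of cusped manifolds modulo $2\pi^2$.

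\subsection{Descent to the invariant trace field}
An element $\sigma\in\Gal(F/k)$ fixes the squares of all traces. So $\sigma\rho$ is conjugate to $\alpha_\sigma\rho$ for a unique sign character $\alpha_\sigma$, which does not depend on the Spin-structure. It is trivial on the cusps, where the traces are $\pm2$. Let $\Sigma_\sigma\subset M$ be a closed surface dual to it.

\begin{theorem}\label{thm descent}
We have $\sigma\gamma(M)=\gamma(M)+\chi(\Sigma_\sigma)\,t$. In particular $2\gamma(M)\in\Kind(k)$.
\end{theorem}

\begin{proof}
Multiplication by the centre induces a map $B\{\pm1\}\times X\to X$. A character $\alpha$ which is trivial on the cusps extends to $\widehat N$. The map $\widehat N\to X$ attached to $\alpha\rho$ is the product of $\alpha$ and of the map attached to $\rho$. Since $H_1(X)=H_2(X)=0$, the K\"unneth formula gives
\[
H_3(B\{\pm1\}\times X)=H_3(\{\pm1\})\oplus H_3(X).
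\]
So twisting by $\alpha$ adds $\langle\alpha^3,[\widehat N]\rangle\,t$ to $\gamma(M)$. As $\widehat N$ is orientable, $\alpha$ restricts to $w_1$ on a dual surface $\Sigma$. Therefore $\langle\alpha^3,[\widehat N]\rangle=\langle w_1^2,[\Sigma]\rangle\equiv\chi(\Sigma)$ modulo $2$. The construction of $\gamma(M)$ is Galois equivariant, and the last claim follows from (K2).
\end{proof}

Let $H=\{x\in K_3(F):2x\in\Kind(k)\}$. For $x\in H$, the map $\sigma\mapsto\sigma x-x$ is a character of $\Gal(F/k)$ with values in $\{0,t\}$. By Kummer theory it corresponds to an element $\delta(x)\in k^*/k^{*2}$. This defines an injection
\[
\delta\colon H/\Kind(k)\longrightarrow k^*/k^{*2}.
\]
We set $\delta(M)=\delta(\gamma(M))$. Explicitly,
\[
\sigma\sqrt{\delta(M)}=(-1)^{\chi(\Sigma_\sigma)}\sqrt{\delta(M)} ,
\]
which proves Theorem~B(2).

Proposition~\ref{prop halving} in the appendix says the following. If $y\in\mathcal P(k)$ satisfies $\lambda(y)=(-1)\wedge a$, then its image in $\mathcal P(F)$ has a lift $\hat y\in H$ with $\delta(\hat y)=a$.

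\begin{theorem}\label{thm NY}
The Bloch invariant $\beta(M)$ is the image of an element $y\in\mathcal P(k)$ with $\lambda(y)=(-1)\wedge\delta(M)$.
\end{theorem}

\begin{proof}
Let $\Delta$ be the group of those $a\in k^*$ with $\{-1,a\}=0$ in $K_2(k)$. By Matsumoto's theorem, $(-1)\wedge a$ lies in the image of $\lambda$ for every $a\in\Delta$. So the image of $\delta$ contains $\Delta/k^{*2}$, which has order $2^{r_2+1}$ by Tate \cite[Theorem~6.3]{Ta}. On the other hand, multiplication by $2$ embeds $H/\Kind(k)$ in $\Kind(k)/2$, which has order $2^{r_2+1}$ by (K2). The image of $\delta$ is therefore $\Delta/k^{*2}$.

Choose $y_0\in\mathcal P(k)$ with $\lambda(y_0)=(-1)\wedge\delta(M)$. Then $\gamma(M)-\hat y_0$ lies in $\Kind(k)$, and Suslin's map \cite{Su} sends it to an element $y_1\in\mathcal P(k)$ with $\lambda(y_1)=0$. Take $y=y_0+y_1$.
\end{proof}

This is Theorem~B(3). In the two examples below $k$ is $\Q(\sqrt{-3})$ or $\Q(\sqrt{-7})$. The Galois group acts on the torsion of $K_3(F)$ by the square of the cyclotomic character. So the torsion of $H$ is cyclic of order $48$, and $\delta$ maps it onto $\{1,2\}$.

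\begin{example}\label{ex Vol3}
The closed manifold $M=\mathrm{Vol3}$ has invariant trace field $k=\Q(\sqrt{-3})$ and volume $v_0$ \cite{JR}. Let $\zeta=e^{i\pi/3}$. Since $\Kind(k)$ has rank one and is rationally detected by the volume, $\beta(M)=[\zeta]$ in $\mathcal P(F)$. Now
\[
\lambda[\zeta]=\zeta\wedge\zeta^{-1}=\zeta\wedge\zeta=(-1)\wedge(-1).
\]
Every lift of $\beta(M)$ to $H$ therefore has $\delta\in\{-1,-2\}$. Neither number is a square in $k$, so $\beta(M)$ has no lift to $\Kind(k)$. This proves Theorem~B(4). It contradicts some remarks on the closed case in \cite[Section~2]{Ne2}, but not the theorem proved there.
\end{example}

\begin{example}\label{ex m009}
Zickert observed that the Bloch invariant of the cusped census manifold $M=\mathrm{m009}$ does not come from $\Kind(k)$, see \cite{Ne2}. So the factor $2$ in Theorem~B(2) is needed with cusps too. We show that the same manifold accounts for the factor $2$ in Theorem~A.

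Here $k=\Q(\sqrt{-7})\supset\ell(M)$, and the shapes are $\vartheta,\vartheta,-\vartheta^{-2}$ with $\vartheta=(1+\sqrt{-7})/2$. We have $1-\vartheta=\bar\vartheta$ and $1+\vartheta^{-2}=-\bar\vartheta\vartheta^{-2}$. Hence $\lambda(2[\vartheta]+[-\vartheta^{-2}])=(-1)\wedge(-\bar\vartheta)$, and $\delta(M)$ is $-\bar\vartheta$ or $-2\bar\vartheta$.

An element $\sigma\in\Gal(F/k)$ twists $\rho\otimes\bar\rho$ by $\alpha_\sigma\alpha_{\bar\sigma}$, where $\bar\sigma$ is the conjugate of $\sigma$ by complex conjugation. The parity of $\chi(\Sigma)$ is additive in the character, as one sees by twisting $\gamma(M)$ twice. By Theorem~\ref{thm Galois}, $\sigma$ fixes $\varepsilon(M)$ if and only if it fixes a square root of $\delta(M)\overline{\delta(M)}$, which is $2$ modulo squares. So $\varepsilon(M)$ is not defined over $\ell(M)$.
\end{example}

\appendix
\section{Halving in the extended Bloch group}
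\label{app}

We recall Zickert's description of $\Kind$ \cite[Theorem~1.1 and Sections~3--4]{Zi2}. For an abelian group $A$, let $\wedge^2A$ be the quotient of $A\otimes A$ by the elements $a\otimes b+b\otimes a$. For a number field $L\subset\C$, let $\E_L$ be the free abelian group $\{w\in\C:\exp(2\pi iw)\in L\}$.

The extended pre-Bloch group is generated by the pairs $(e,f)$ in $\E_L$ with $\exp(2\pi ie)+\exp(2\pi if)=1$, and it maps onto $\mathcal P(L)$. The kernel of $\hat\lambda\colon(e,f)\mapsto e\wedge f\in\wedge^2\E_L$ is naturally isomorphic to $\Kind(L)$, compatibly with Suslin's map.

There is a homomorphism $\kappa$ from $\E_L/2\Z$ to the extended pre-Bloch group, with trivial image in $\mathcal P(L)$, such that $\kappa(1)=t$, $\hat\lambda\kappa(e)=e\wedge1$ and
\begin{equation}\label{eq kappa}
(e+p,f+p')-(e,f)=\kappa(p'e-pf+pp')\qquad(p,p'\in\Z).
\end{equation}
An automorphism of $L$ acts on $\Kind(L)$ through any endomorphism $\Psi$ of $\E_L$ which covers it, and $\Psi_*\kappa(e)=\kappa(\Psi(1)\Psi(e))$.

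\begin{proposition}\label{prop halving}
Let $k$ be a number field, and let $y\in\mathcal P(k)$ satisfy $\lambda(y)=(-1)\wedge a$. Then the image of $y$ in $\mathcal P(F)$ has a lift $\hat y\in H$ with $\delta(\hat y)=a$.
\end{proposition}

\begin{proof}
Lift $y$ to $y'=\sum n_j(e_j,f_j)$ with $e_j,f_j\in\E_k$, and lift $a$ to $d\in\E_k$. The kernel of $\wedge^2\E_k\to\wedge^2k^*$ is $1\wedge\E_k$. So there is $g\in\E_k$ with
\begin{equation}\label{eq wedge}
\sum n_j\,e_j\wedge f_j=\tfrac12\wedge d+1\wedge g\quad\text{in }\wedge^2\E_k .
\end{equation}
Let $L=k(\sqrt a)$ and $h=d/2+g\in\E_L$. Over $L$ the right hand side is $1\wedge h$, so $\hat y=y'+\kappa(h)$ lies in $\Kind(L)$. If $L=k$ we are done. Otherwise we must show that the generator $\sigma$ of $\Gal(L/k)$ adds $t$ to $\hat y$.

Let $\Psi$ cover $\sigma$. On $\E_k$ we have $\Psi=\mathrm{id}+\varphi$ with $\varphi\colon\E_k\to\Z$. The integer $u=\Psi(1)$ is odd, since $\varphi(\frac12)=\frac{u-1}2$. The integer $\varphi(d)$ is odd, since $\sigma\sqrt a=-\sqrt a$. Thus $\Psi(h)=h+b$, where $b=\varphi(d)/2+\varphi(g)\in\frac12+\Z$.

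The formula $e\wedge f\mapsto\varphi(f)e-\varphi(e)f+\varphi(e)\varphi(f)$ defines a homomorphism $\wedge^2\E_k\to\E_k/2\Z$. Applying it to \eqref{eq wedge} and using \eqref{eq kappa}, we find
\[
\Psi_*y'-y'=\kappa\bigl(b-(u-1)h+\tfrac{u-1}2\bigr).
\]
We also have $\Psi_*\kappa(h)-\kappa(h)=\kappa((u-1)h+ub)$. The sum of the two is $\kappa((u+1)b+\frac{u-1}2)$. As $2b$ is odd, the argument of $\kappa$ is an integer congruent to $\frac{u+1}2+\frac{u-1}2=u$ modulo $2$. Hence $\sigma\hat y-\hat y=\kappa(1)=t$.
\end{proof}

\end{document}
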